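\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\newcommand*{\diam}{\operatorname{diam}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand*{\bbE}{\mathbf{E}}
\newcommand*{\bbH}{\mathbf{H}}
\newcommand*{\bbP}{\mathbf{P}}
\newcommand*{\bbR}{\mathbf{R}}
\newcommand*{\slek}{SLE$_\kappa$}
\newcommand*{\logp}{\log^*}

\title{A short proof of the refined regularity of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

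\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Yuan's theorem that chordal SLE$_\kappa$, $\kappa\neq8$, has finite $\psi$-variation for $\psi(x)=x^d(\log 1/x)^{-d-\varepsilon}$, where $d=(1+\kappa/8)\wedge2$. It uses the backward martingale of Rohde and Schramm, Koebe's growth theorem, and H\"older's inequality. The same estimate gives Yuan's H\"older-type modulus with the same logarithmic correction. A separate short argument gives the uniform-in-time bounds on the uniformising maps for $\kappa\ge8$.
\end{abstract}

\section{Introduction}

Chordal Schramm-Loewner evolution (\slek{}) is the Loewner chain driven by a Brownian motion of speed $\kappa$. Its trace $\gamma$ is a random fractal curve, which for special values of $\kappa$ is the scaling limit of an interface in a critical planar lattice model.

Rohde and Schramm \cite{RS} proved that the trace is continuous for $\kappa\ne8$. Its optimal H\"older exponent in the capacity parametrisation was found in \cite{Lind,VL}. Its $p$-variation is finite for every $p$ larger than
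\[ d=(1+\kappa/8)\wedge2 \]
by \cite{Wer,FT}, and infinite for $p<d$ by \cite{Bef}. Yuan \cite{Yuan} reached both critical exponents up to logarithmic factors. The main purpose of this paper is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Yuan}}]\label{thm:var}
Let $\kappa\neq8$ and $T,\varepsilon>0$, and set $\psi(x)=x^d(\logp\frac1x)^{-d-\varepsilon}$. With probability one, the $\psi$-variation of the \slek{} trace over $[0,T]$ is finite.
\end{theorem}

The moment bounds that accompany this result in \cite{Yuan} are recovered in Theorem~\ref{thm:var_mom}.

Changing one parameter in the proof gives the modulus of continuity. Fix a non-decreasing $\ell\colon[1,\infty)\to(0,\infty)$ with $\ell(2s)/\ell(s)\to1$ as $s\to\infty$ and $\int_1^\infty\frac{ds}{s\ell(s)}<\infty$, for instance $\ell(s)=(\logp s)^{1+\varepsilon}$. Put
\[
\alpha=1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}},\qquad
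\beta=\frac{\kappa}{(12+\kappa)\sqrt{8+\kappa}-4(8+\kappa)},
\]
\[
\varphi_*(t)=t^\alpha(\logp\tfrac1t)^\beta\,\ell(\logp\tfrac1t)^\beta,\qquad
\varphi_0(t)=t^{1/2}(\logp\tfrac1t)^{3/4}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{Yuan}}]\label{thm:hoelder}
Let $\kappa\ne8$ and $0<t_0<T$. Almost surely there is $C<\infty$ such that, in the capacity parametrisation,
\[ \abs{\gamma(t)-\gamma(s)}\le C\varphi_*(t-s)\qquad\text{for all } t_0\le s<t\le T. \]
For $\kappa>1$ one may take $t_0=0$. For $\kappa\le1$ one may take $t_0=0$ if $\varphi_*$ is replaced by $\varphi_0$.
\end{theorem}

We also give a short proof of the result of \cite{Yuan} on the centred inverse Loewner maps $\hat f_t$.

\begin{theorem}[{\cite[Theorem 1.8]{Yuan}}]\label{thm:maps}
Let $\kappa\ge8$ and $T>0$. Almost surely there is $C<\infty$ such that $\abs{\hat f_t'(w)}\le Ch(\Im w)$ whenever $t\le T$ and $0<\Im w\le1$. Here
\[
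h(v)=\begin{cases}
v^{2\alpha-1}(\logp\frac1v)^\beta\,\ell(\logp\frac1v)^\beta&\text{if }\kappa>8,\\[2pt]
v^{-1}(\logp\frac1v)^{-1/4}(\logp\logp\frac1v)\,\ell(\logp\logp\frac1v)^{1/2}&\text{if }\kappa=8.
\end{cases}
\]
\end{theorem}

We know of two earlier approaches to logarithmic variation bounds. The proof in \cite{Yuan} runs the forward flow from grids of points and parametrises it by conformal radius. It then counts visits near the tip by a sequence of stopping times, and estimates functionals of a radial Bessel process through its transition density and Girsanov's theorem. Holden and Yuan \cite{HY} obtain the sharp function $x^d(\log\log1/x)^{-(d-1)}$, for chordal SLE on compact subintervals of $(0,\infty)$. Their proof relies on the natural parametrisation and on two-sided whole-plane SLE. We do not recover that sharper result.

Our argument stays within the original continuity proof of \cite{RS}. Cut the $(t,y)$-plane into rectangles of duration $4^{-n}$ at height $2^{-n}$. Let $S_n(p)$ be the sum of the $p$-th powers of the diameters of their images under $(t,y)\mapsto\hat f_t(iy)$. There are two observations.
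\begin{enumerate}
\item Each diameter is controlled by $\abs{\hat f_s'(i2^{-n})}$ for \emph{any} $s$ in the preceding time interval, up to an independent factor. After averaging over $s$ we need only a time-integrated moment of $\hat f'$. Optional stopping bounds this with no loss.
\item The resulting bound for $S_n(p)$ is constant in $n$ for $p=d$ and decays geometrically for a slightly larger $p$. By the decay, only the first $O(\log1/x)$ scales matter for an increment of size $x$. H\"older's inequality over these scales gives the logarithm in $\psi$.
\end{enumerate}
In particular we need neither the sharp fixed-time moment estimate of \cite{VL} nor the Besov embedding used in \cite{FT}. The proof of Theorem~\ref{thm:var} quotes no result about SLE, and it reproves the existence of the trace on the way.

Most ingredients are known, and our contribution is to combine them as above. The martingale, its evaluation at fixed heights, and the rectangles are from \cite[Section 3]{RS}. The sums $S_n(d)$ are close to Lawler's approximations of the natural parametrisation \cite{Law}. Lemma~\ref{le:koebe} is a variant of distortion estimates in \cite{VL,FTY}, and the critical and optimal martingale parameters appear in \cite{FT}. From \cite{Yuan} we take the weights $n^{-1-\varepsilon}$ and the use of independence to absorb the oscillation of the driver. Section~\ref{se:maps} follows the forward-flow strategy of \cite{Yuan}, with two standard martingale bounds in place of the Bessel estimates.

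Section~\ref{se:prelim} contains three lemmas. Sections~\ref{se:setup} and~\ref{se:var} deduce Theorem~\ref{thm:var}, and a reader interested only in that theorem can stop there. Theorem~\ref{thm:hoelder} is proved in Section~\ref{se:hoelder} and Theorem~\ref{thm:maps} in Section~\ref{se:maps}. We do not discuss the modulus of the SLE$_8$ trace, which is due to \cite{KMS} and is revisited in \cite{Yuan}.

\subsection*{Notation}

We write $\bbH$ for the upper half-plane, $B(z,r)$ for an open disc, $\logp x=\max(\log x,1)$, and $\bbE[U;E]=\bbE[U1_E]$. Constants implicit in $\lesssim$ are deterministic and, unless stated otherwise, depend only on $\kappa$, $\ell$ and the exponents involved. We assume $\kappa>0$, since SLE$_0$ is the line $t\mapsto2i\sqrt t$. The functions $\psi,\varphi_*,\varphi_0,h$ change by a bounded factor when their argument is multiplied by a constant. By Brownian scaling we may therefore take $T=1$.

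\section{Preliminaries}\label{se:prelim}

\subsection{Generalised variation}

Let $\psi$ be as in Theorem~\ref{thm:var}, with $\psi(0)=0$. The $\psi$-variation of a path $\gamma$ on $[0,1]$ and its $\psi$-variation constant are
\[
V(\gamma)=\sup_{0=t_0<\dots<t_J=1}\sum_{j=1}^J\psi(\abs{\gamma(t_j)-\gamma(t_{j-1})}),\qquad
[\gamma]_\psi=\inf\{\lambda>0: V(\gamma/\lambda)\le1\}.
\]
Since $\psi(x/\lambda)\le\lambda^{-d}\psi(x)$ for $\lambda\ge1$, we have $[\gamma]_\psi\le1\vee V(\gamma)^{1/d}$.

\begin{lemma}\label{le:sum}
Let $p>d$ and $\delta>0$. If $a_n\ge0$ and $0\le x\le\sum_{n\ge0}a_n$, then
\[ \psi(x)\lesssim\sum_{n\ge0}(n+1)^{-1-\varepsilon}a_n^d+\sum_{n\ge0}2^{\delta n}a_n^p . \]
\end{lemma}

\begin{proof}
Assume $x>0$. Let $m$ be the least positive integer with $2^{-\delta m}\le x^{p-d}$, so that $m\lesssim\logp\frac1x$. If $x\le2\sum_{n<m}a_n$, H\"older's inequality gives
\[
\psi(x)\lesssim m^{-d-\varepsilon}x^d\lesssim m^{-1-\varepsilon}\sum_{n<m}a_n^d\le\sum_{n\ge0}(n+1)^{-1-\varepsilon}a_n^d .
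\]
Otherwise $x\le2\sum_{n\ge m}a_n$. Put $K^p=\sum_n2^{\delta n}a_n^p$. Then $a_n\le K2^{-\delta n/p}$, so $x^p\lesssim K^p2^{-\delta m}\le K^px^{p-d}$. Hence $\psi(x)\le x^d\lesssim K^p$.
\end{proof}

\subsection{Loewner chains: General driving function}

Let $\xi\colon[0,\infty)\to\bbR$ be continuous with $\xi(0)=0$, and write $\norm\xi_t=\sup_{[0,t]}\abs\xi$. The Loewner equation
\[ \partial_tg_t(z)=\frac2{g_t(z)-\xi(t)},\qquad g_0(z)=z, \]
defines conformal maps $g_t\colon H_t\to\bbH$, where $H_t$ is the set of $z\in\bbH$ whose solution survives beyond time $t$. Put $\hat f_t(w)=g_t^{-1}(w+\xi(t))$, which is continuous in $(t,w)$. The trace is $\gamma(t)=\lim_{y\searrow0}\hat f_t(iy)$.

Fix $t$ and $w\in\bbH$. The backward flow $W_u=g_{t-u}(\hat f_t(w))-\xi(t-u)$, $0\le u\le t$, goes from $W_0=w$ to $W_t=\hat f_t(w)$ and solves
\begin{equation}\label{eq:backward}
dW_u=-\frac2{W_u}\,du+d\bigl(\xi(t)-\xi(t-u)\bigr).
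\end{equation}
Thus $0<\partial_u(\Im W_u)^2\le4$, and $\Re g_{t-u}(\hat f_t(w))$ always moves towards $\xi(t-u)$. It follows that
\begin{equation}\label{eq:apriori}
\Im w\le\Im\hat f_t(w)\le\sqrt{(\Im w)^2+4t},\qquad \abs{\Re\hat f_t(iy)}\le\norm\xi_t .
\end{equation}

\begin{lemma}\label{le:koebe}
Let $s\ge0$, $y>0$ and $\Omega=y^{-1}\sup_{0\le u\le2y^2}\abs{\xi(s+u)-\xi(s)}$. For all $t\in[s,s+2y^2]$ and $v\in[y/2,y]$,
\[ \abs{\hat f_t(iv)-\hat f_s(iy)}\le2(4+\Omega)^4\,y\abs{\hat f_s'(iy)} . \]
\end{lemma}

\begin{proof}
By the flow property, $\hat f_t(iv)=\hat f_s(w)$, where $w$ is the value at $iv$ of the map $\hat f_{t-s}$ belonging to the driver $\xi(s+\cdot)-\xi(s)$. By \eqref{eq:apriori}, $y/2\le\Im w\le3y$ and $\abs{\Re w}\le\Omega y$. So $\rho=\abs{w-iy}/\abs{w+iy}$ satisfies
\[ 1-\rho\ge\frac{1-\rho^2}2=\frac{2y\Im w}{\abs{w+iy}^2}\ge(4+\Omega)^{-2}. \]
Koebe's growth theorem \cite[Section 1.3]{Pom} states that $\abs{\phi(z)-\phi(0)}\le\abs{\phi'(0)}\abs z(1-\abs z)^{-2}$ for $\phi$ univalent on the unit disc. Apply it to $\phi(z)=\hat f_s(iy\frac{1+z}{1-z})$ at $z=\frac{w-iy}{w+iy}$, noting that $\abs{\phi'(0)}=2y\abs{\hat f_s'(iy)}$.
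\end{proof}

\subsection{Loewner chains: Brownian driving function}

From now on $\xi$ is $\sqrt\kappa$ times a standard Brownian motion. To a parameter $r>0$ we attach the exponents
\begin{equation}\label{eq:exponents}
\zeta=r-\frac{\kappa r^2}8,\qquad p=\zeta+\frac{\kappa r}4,\qquad
\eta=p+\zeta-2=\frac\kappa4(r-1)\Bigl(\frac8\kappa-r\Bigr).
\end{equation}

\begin{lemma}\label{le:moment}
Let $r>0$, $b=(2-r)\vee0$ and $0<y\le a\le R$. Then
\[
\int_0^\infty\bbE\Bigl[\abs{\hat f_t'(iy)}^p;\ \Im\hat f_t(iy)\ge a,\ \abs{\hat f_t(iy)}\le R\Bigr]\,dt
\le y^\zeta R^b\int_a^Ru^{1-\zeta-b}\,du .
\]
\end{lemma}

\begin{proof}
Let $W=X+iY$ solve $dW_t=-2W_t^{-1}dt+d\xi(t)$ with $W_0=iy$, and let $D_t$ be the modulus of the derivative of $W_t$ with respect to the starting point. By \eqref{eq:backward} and time reversal of Brownian motion, $(W_t,D_t)$ has the law of $(\hat f_t(iy),\abs{\hat f_t'(iy)})$ for each fixed $t$. It\^o's formula gives
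\[
d\log Y=\frac{2\,dt}{\abs W^2},\qquad
d\log D=\frac{2(X^2-Y^2)}{\abs W^4}\,dt,\qquad
d\log\abs W=\frac{X\,d\xi}{\abs W^2}-\Bigl(1+\frac\kappa4\Bigr)d\log D .
\]
So $N=\log\abs W+(1+\frac\kappa4)\log D$ is a local martingale, with $d\langle N\rangle=\kappa X^2\abs W^{-4}dt=\frac\kappa4\,d\log(DY)$. The positive local martingale $\exp(rN-\frac{r^2}2\langle N\rangle)$ is therefore a constant multiple of
\[ L=D^p\,Y^\zeta\,(\abs W/Y)^r,\qquad L_0=y^\zeta . \]
Let $\tau_u$ be the time at which the strictly increasing process $Y$ reaches $u\ge y$. By optional stopping, $\bbE[L_{\tau_u};\tau_u<\infty]\le y^\zeta$. Since $dt=\abs W^2\,dY/(2Y)$, at all times with $\abs W\le R$ we have
\[ D^p\,dt=\tfrac12L\,(\abs W/Y)^{2-r}\,Y^{1-\zeta}\,dY\le L\,(R/Y)^b\,Y^{1-\zeta}\,dY . \]
Hence
\[ \int_0^\infty D_t^p\,1_{\{Y_t\ge a,\ \abs{W_t}\le R\}}\,dt\le R^b\int_a^RL_{\tau_u}1_{\{\tau_u<\infty\}}\,u^{1-\zeta-b}\,du , \]
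and the lemma follows by taking expectations.
\end{proof}

\section{Regularity of the trace}

In this section $\kappa\neq8$.

\subsection{Setup and existence of the trace}\label{se:setup}

For $n\ge0$ and $0\le k<4^n$, put $I_{n,k}=[k4^{-n},(k+1)4^{-n}]$ and
\[
\Delta_{n,k}=\diam\bigl\{\hat f_t(iv): (t,v)\in I_{n,k}\times[2^{-n-1},2^{-n}]\bigr\},\qquad
S_n(p)=\sum_k\Delta_{n,k}^p .
\]
For $M\ge1$ let $E_M=\{\norm\xi_1\le M\}$. It will suffice to bound expectations on these events. Indeed, if $U\ge0$ and $\bbE[U;E_M]\lesssim M^c$ for some $c$, then H\"older's inequality and the Gaussian tail of $\norm\xi_1$ give
\begin{equation}\label{eq:trunc}
\bbE[U^\theta]\le\sum_{M=1}^\infty\bbE[U;E_M]^\theta\,\bbP(\norm\xi_1\ge M-1)^{1-\theta}<\infty\qquad(0<\theta<1).
\end{equation}

\begin{proposition}\label{pr:main}
Let $r>0$, let $\zeta,p,\eta$ be given by \eqref{eq:exponents}, and suppose $p>0$. For all $n\ge0$ and $M\ge1$,
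\[
\bbE[S_n(p);E_M]\lesssim
\begin{cases}
M^{2-\zeta}\,2^{-\eta n}&\text{if }\zeta<2,\\
M(n+1)\,2^{-pn}&\text{if }\zeta\ge2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $y=2^{-n}$ and $R=M+3$. Let $k\ge1$ and $s\in I_{n,k-1}$. Then $I_{n,k}\subseteq[s,s+2y^2]$, so $\Delta_{n,k}\le4(4+\Omega)^4y\abs{\hat f_s'(iy)}$ by Lemma~\ref{le:koebe}. The variable $\Omega$ is independent of $\hat f_s$, has all moments, and its law depends on neither $s$ nor $y$. On $E_M$ we have $\abs{\hat f_s(iy)}\le R$ by \eqref{eq:apriori}. Therefore
\begin{equation}\label{eq:onebox}
\bbE[\Delta_{n,k}^p;E_M]\lesssim y^p\,\bbE\bigl[\abs{\hat f_s'(iy)}^p;\ \abs{\hat f_s(iy)}\le R\bigr].
\end{equation}
The same argument with $s=0$ gives $\bbE[\Delta_{n,0}^p]\lesssim y^p$. Average \eqref{eq:onebox} over $s\in I_{n,k-1}$, sum over $k$, and apply Lemma~\ref{le:moment} with $a=y$. This yields
\[ \bbE[S_n(p);E_M]\lesssim y^p+y^\eta R^b\int_y^Ru^{1-\zeta-b}\,du . \]
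If $\zeta<2$, then $2-\zeta-b=\min(2-\zeta,\kappa r^2/8)>0$. So the second term is $\lesssim y^\eta R^{2-\zeta}$, and also $y^p\le y^\eta$. If $\zeta\ge2$, then $r>2$ and $b=0$, and the second term is at most $y^p\log(R/y)$.
\end{proof}

The exponent $p$ is a strictly concave function of $r$. It equals $1+\kappa/8$ at $r=1$ and $2$ at $r=8/\kappa$. Thus $r=1\wedge\frac8\kappa$ gives $p=d$ and $\eta=0$. Since $\kappa\ne8$, we can also fix some $r\le2$ strictly between $1$ and $8/\kappa$, and its exponents satisfy $p_1>d$ and $\eta_1>0$. In both cases $\zeta<r\le2$. So for some $c$,
\begin{equation}\label{eq:two}
\bbE[S_n(d);E_M]\lesssim M^c,\qquad \bbE[S_n(p_1);E_M]\lesssim M^c\,2^{-\eta_1n}.
\end{equation}

By the second bound, $\sum_n2^{\eta_1n/2}S_n(p_1)<\infty$ almost surely, so $\max_k\Delta_{n,k}$ decays geometrically. Hence $\hat f_t(iy)$ converges uniformly in $t\in[0,1]$ as $y\searrow0$. The trace therefore exists and is continuous.

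Write $\Delta_n(t)=\Delta_{n,k}$, where $k$ is the least index with $t\in I_{n,k}$. Given $0\le s<t\le1$, choose $m\ge0$ with $4^{-m-1}<t-s\le4^{-m}$. The rectangles of level $m$ chosen for $s$ and $t$ coincide or touch. The rectangles of consecutive levels chosen for one time also touch. The triangle inequality gives
\begin{equation}\label{eq:chain}
\abs{\gamma(t)-\gamma(s)}\le\sum_{n\ge m}\bigl(\Delta_n(s)+\Delta_n(t)\bigr).
\end{equation}

\subsection{Generalised variation}\label{se:var}

The following statement contains Theorem~\ref{thm:var}.

\begin{theorem}\label{thm:var_mom}
We have $\bbE[V(\gamma);E_M]\lesssim M^c$ for all $M\ge1$. Consequently $V(\gamma)<\infty$ almost surely, and $\bbE\bigl[[\gamma]_\psi^q\bigr]<\infty$ for $0<q<d$.
\end{theorem}

\begin{proof}
Take any partition of $[0,1]$. To each of its intervals $[s,t]$ apply \eqref{eq:chain} and Lemma~\ref{le:sum}, with $p=p_1$, $\delta=\eta_1/2$ and
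\[ a_n=\bigl(\Delta_n(s)+\Delta_n(t)\bigr)\,1_{\{t-s>4^{-n-1}\}} . \]
Among the partition intervals longer than $4^{-n-1}$, at most four begin in a given $I_{n,k}$ and at most four end there. So each $\Delta_{n,k}$ is used at most eight times. Summing over the partition and taking the supremum, we get
\[ V(\gamma)\lesssim\sum_{n\ge0}(n+1)^{-1-\varepsilon}S_n(d)+\sum_{n\ge0}2^{\eta_1n/2}S_n(p_1). \]
The first claim now follows from \eqref{eq:two}. The others follow from \eqref{eq:trunc} and $[\gamma]_\psi\le1\vee V(\gamma)^{1/d}$.
\end{proof}

\subsection{H\"older-type modulus}\label{se:hoelder}

Put $\sigma=\sqrt{8+\kappa}$ and $r_*=4(\sigma-2)/\kappa$. Substituting $r=r_*$ and $\kappa=\sigma^2-8$ in \eqref{eq:exponents} gives
\begin{equation}\label{eq:opt}
p=\frac{\sigma(\sigma-2)^2}\kappa=\frac1\beta,\qquad
2-\zeta=\frac{4\sigma(\sigma-3)}\kappa,\qquad
\frac\eta{2p}=\frac{(\sigma-4)^2}{2(\sigma-2)^2}=\alpha .
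\end{equation}
In particular $\alpha>0$, and $\zeta<2$ exactly when $\kappa>1$.

\begin{theorem}\label{thm:hoelder_mom}
Let $\varphi=\varphi_*$ and $0<q<1/\beta$ if $\kappa>1$. Let $\varphi=\varphi_0$ and $0<q<3$ if $\kappa\le1$. Then
\[ \bbE\biggl[\sup_{0\le s<t\le1}\Bigl(\frac{\abs{\gamma(t)-\gamma(s)}}{\varphi(t-s)}\Bigr)^q\biggr]<\infty . \]
\end{theorem}

\begin{proof}
For $p$ to be chosen, define $K$ by $K^p=\sum_n\varphi(4^{-n})^{-p}S_n(p)$, so that $\Delta_{n,k}\le K\varphi(4^{-n})$. The ratio $\varphi(4^{-n-1})/\varphi(4^{-n})$ has a limit smaller than $1$. Hence \eqref{eq:chain} gives
\[ \abs{\gamma(t)-\gamma(s)}\lesssim K\varphi(4^{-m})\lesssim K\varphi(t-s). \]
If $\kappa>1$, take $r=r_*$. By \eqref{eq:opt} and Proposition~\ref{pr:main},
\[ \bbE[K^p;E_M]\lesssim M^{2-\zeta}\sum_{n\ge1}\frac1{n\ell(n)}\lesssim M^{2-\zeta}. \]
If $\kappa\le1$, take $r=4/\kappa$. Then $\zeta=2/\kappa\ge2$ and $p=1+2/\kappa\ge3$, so
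\[ \bbE[K^p;E_M]\lesssim M\sum_{n\ge1}n^{1-3p/4}\lesssim M . \]
In both cases \eqref{eq:trunc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hoelder}]
Only the modulus $\varphi_*$ on $[t_0,1]$ for $\kappa\le1$ remains. Here we quote one classical fact: for $\kappa\le4$, almost surely $\gamma(t)\in\bbH$ for all $t>0$ \cite[Theorem 6.1]{RS}. Let $G_a$ be the event that $\Im\hat f_s(iy)\ge a$ for all $s\in[t_0/2,1]$ and $y\in(0,1]$. Since $\hat f_s(iy)$ extends continuously to $y=0$, compactness gives $\bbP(G_a)\to1$ as $a\searrow0$.

Take $r=r_*$, and let $S_n'(p)$ be the sum of $\Delta_{n,k}^p$ over those $k$ for which $I_{n,k}$ meets $[t_0,1]$. For large $n$ we have $y=2^{-n}\le a$, and $I_{n,k-1}\subseteq[t_0/2,1]$ for these $k$. So \eqref{eq:onebox} holds with $E_M\cap G_a$ on the left and the extra condition $\Im\hat f_s(iy)\ge a$ on the right. Averaging over $s$ and using Lemma~\ref{le:moment} with this $a$, we get
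\[ \bbE[S_n'(p);E_M\cap G_a]\le C(\kappa,a,M)\,2^{-\eta n}. \]
Thus $\sum_n\varphi_*(4^{-n})^{-p}S_n'(p)<\infty$ almost surely. For $s,t\in[t_0,1]$ only these rectangles occur in \eqref{eq:chain}, and we conclude as in the first step of the previous proof.
\end{proof}

\section{Regularity of the uniformising maps}\label{se:maps}

Let $\kappa\ge8$. For $z\in\bbH$, up to the lifetime of its Loewner flow, we now write $Z_t=X_t+iY_t=g_t(z)-\xi(t)$ and $\Upsilon_t=Y_t/\abs{g_t'(z)}$. Then $2\Upsilon_t$ is the conformal radius of $H_t$ at $z$. So $\Upsilon_t$ decreases from $\Im z$, and by the Schwarz lemma and Koebe's $1/4$ theorem it is within a factor $2$ of $\dist(z,\partial H_t)$. Set
\[ A(\delta,v)=\{z\in\bbH:\Upsilon_t\ge\delta\text{ and }Y_t\le v\text{ for some }t\}. \]
Fix $R\ge2$, on which constants may now depend. For $\kappa>8$ let $p,\eta$ be as in \eqref{eq:opt}, and note that $p>2$ and $\alpha<1/2$.

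\begin{lemma}\label{le:forward}
For $z\in\bbH$ with $\abs z\le R$ and for $0<v<\delta\le1$,
\[
\bbP(z\in A(\delta,v))\lesssim
\begin{cases}
\delta^{2-p}v^\eta&\text{if }\kappa>8,\\
\log(R/\delta)\,(\log(\delta/v))^{-1/2}&\text{if }\kappa=8.
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $d\log Z=(2-\frac\kappa2)Z^{-2}dt-Z^{-1}d\xi$, $d\log g_t'(z)=-2Z^{-2}dt$ and $d\log Y=-2\abs Z^{-2}dt$. Hence $N=\log\abs Z+(\frac\kappa4-1)\log(\Upsilon/Y)$ is a local martingale, with
\[ N_0=\log\abs z,\qquad \langle N\rangle_t=\kappa\int_0^t\frac{X_s^2}{\abs{Z_s}^4}\,ds=\frac\kappa4\log\frac{\Upsilon_t\Im z}{Y_t^2}. \]

Let $\kappa>8$ and $\lambda=r_*-8/\kappa>0$. By \eqref{eq:exponents}, $p-2=\lambda(\frac\kappa4-1)-\frac\kappa8\lambda^2$ and $\eta=\lambda(\frac\kappa4-2)-\frac\kappa4\lambda^2$. So $\exp(\lambda N-\frac{\lambda^2}2\langle N\rangle)$ is a constant multiple of $\Upsilon^{p-2}Y^{-\eta}(\abs Z/Y)^\lambda$. The latter starts at $\abs z^\lambda(\Im z)^{\kappa\lambda^2/8}\lesssim1$, and its supremum is at least $\delta^{p-2}v^{-\eta}$ if $z\in A(\delta,v)$. The maximal inequality for positive local martingales gives the claim.

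Let $\kappa=8$. Then $N\ge\log\Upsilon$. If $z\in A(\delta,v)$, then $N-N_0$ stays at or above $-\log(R/\delta)$ until $\langle N\rangle$ reaches $4\log(\delta/v)$. By the Dubins--Schwarz theorem, $N-N_0$ is a Brownian motion run at the clock $\langle N\rangle$. By the reflection principle, a Brownian motion stays at or above $-x$ up to time $\tau$ with probability at most $x/\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Let $U(v)$ be the supremum of $(\Im w)\abs{\hat f_t'(w)}=\Upsilon_t(\hat f_t(w))$ over $t\le1$ and $w\in\bbH$ with $\Im w\le v$ and $\abs{\hat f_t(w)}\le R-1$. It is non-decreasing in $v$ and bounded by $R$.

Suppose that $U(v)>8\delta$ with $\delta\le1$. Choose such $t,w$ with $\Upsilon_t(z_0)>8\delta$, where $z_0=\hat f_t(w)$. By Koebe's $1/4$ theorem, $B(z_0,\delta)\subseteq\hat f_t(B(w,\frac12\Im w))$ and $B(z_0,4\delta)\subseteq H_t$. Hence $B(z_0,\delta)\subseteq A(\delta,2v)\cap B(0,R)$. Markov's inequality for the area of the last set gives
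\[ \bbP(U(v)>8\delta)\le R^2\delta^{-2}\sup_{\abs z\le R}\bbP(z\in A(\delta,2v)). \]
Apply this with $v=v_j$ and $\delta=\delta_j=v_jh(v_j)$, where
\begin{alignat*}{3}
v_j&=e^{-j},&\qquad\delta_j&=e^{-2\alpha j}(j\ell(j))^\beta&\qquad&\text{if }\kappa>8,\\
v_j&=\exp(-e^j),&\qquad\delta_j&=e^{-j/4}j\,\ell(j)^{1/2}&\qquad&\text{if }\kappa=8.
\end{alignat*}
In both cases Lemma~\ref{le:forward} gives $\bbP(U(v_j)>8\delta_j)\lesssim1/(j\ell(j))$ for large $j$. Also $\delta_j\lesssim vh(v)$ for $v\in[v_{j+1},v_j]$. By the Borel--Cantelli lemma, almost surely $\sup_{v\le1}U(v)/(vh(v))<\infty$ for every integer $R\ge2$.

Finally take $R\ge\norm\xi_1+5$, and consider the remaining points $z=\hat f_t(w)$, which have $t\le1$, $\Im w\le1$ and $\abs z>R-1$. By \eqref{eq:apriori}, $\abs{\Re z}>\norm\xi_1+1$. Then $\abs{\Re g_s(z)}$ increases for $s\le1$, so $\abs{Z_s}\ge1$. Therefore $\abs{\hat f_t'(w)}=\abs{g_t'(z)}^{-1}\le e^2\lesssim h(\Im w)$.
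\end{proof}

\begin{thebibliography}{KMS21}

\bibitem[Bef08]{Bef}
V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008), 1421--1452.

\bibitem[FT17]{FT}
P.~K. Friz and H.~Tran. On the regularity of SLE trace. \emph{Forum Math. Sigma} 5 (2017), e19.

\bibitem[FTY21]{FTY}
P.~K. Friz, H.~Tran, and Y.~Yuan. Regularity of SLE in $(t,\kappa)$ and refined GRR estimates. \emph{Probab. Theory Related Fields} 180 (2021), 71--112.

\bibitem[HY22]{HY}
N.~Holden and Y.~Yuan. Regularity of the Schramm-Loewner evolution: Up-to-constant variation and modulus of continuity. arXiv:2211.15609.

\bibitem[JVL11]{VL}
F.~Johansson Viklund and G.~F. Lawler. Optimal H\"older exponent for the SLE path. \emph{Duke Math. J.} 159 (2011), 351--383.

\bibitem[KMS21]{KMS}
K.~Kavvadias, J.~Miller, and L.~Schoug. Regularity of the SLE$_4$ uniformizing map and the SLE$_8$ trace. arXiv:2107.03365.

\bibitem[Law07]{Law}
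G.~F. Lawler. Dimension and natural parametrization for SLE curves. arXiv:0712.3263.

\bibitem[Lin08]{Lind}
J.~R. Lind. H\"older regularity of the SLE trace. \emph{Trans. Amer. Math. Soc.} 360 (2008), 3557--3578.

\bibitem[Pom92]{Pom}
Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[RS05]{RS}
S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math. (2)} 161 (2005), 883--924.

\bibitem[Wer12]{Wer}
B.~M. Werness. Regularity of Schramm-Loewner evolutions, annular crossings, and rough path theory. \emph{Electron. J. Probab.} 17 (2012), no.~81.

\bibitem[Yua21]{Yuan}
Y.~Yuan. Refined regularity of SLE. arXiv:2109.12992.

\end{thebibliography}

\end{document}
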